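\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\N{\mathcal{N}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\pagestyle{plain}

\begin{center}
{\Large\bf Chaotic flows and satellites of every pattern}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Ghrist discovered flows whose periodic orbits realize every link, while Lorenz knots show that chaos alone does not have this effect. We prove that, in the presence of a Birkhoff section, chaos does force universality at the level of satellites. A smooth flow with a Birkhoff section on the three-sphere, a lens space or the three-torus has positive entropy if and only if every braid is the pattern of a satellite link of periodic orbits. This applies to the geodesic flow of every Riemannian sphere or torus. On an arbitrary closed oriented three-manifold, one essential pseudo-Anosov pattern forces all patterns. All patterns also occur in every flow transverse to the fibers of a hyperbolic fibered link, and are forced by every pseudo-Anosov braid.

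\section{Introduction}

\subsection{Motivation}
Birman and Williams \cite{BW1,BW2} asked which knots occur as periodic orbits of a three dimensional flow. Their two examples behave very differently. Lorenz knots are prime, fibered and positive. The suspension flow on the complement of the figure eight knot contains every knot and link, as Ghrist proved \cite{Ghr}. Ghrist and Kin \cite{GK} found further families of fibered links with this property. Kin \cite{Kin} found all links in suitable suspensions of high iterates of disc maps with a transverse homoclinic point.

For geodesic flows, Ghys \cite{Ghy1} identified the modular knots with the Lorenz knots. Pinsky \cite{Pi} constructed templates for the Hecke orbifolds, and asked which properties of modular knots survive on other surfaces.

Most of these results depend on computing an embedded template, and one half twist can change the answer. Much less is known about an arbitrary chaotic flow. Franks and Williams \cite{FW} proved that positive entropy on $S^3$ gives infinitely many knot types. For flows with a Birkhoff section, a theorem of Franks and Handel \cite{FH} gives some link of periodic orbits whose exterior has a hyperbolic piece; this conclusion was recently extended to all Reeb flows of positive entropy in \cite{Reeb}. These theorems do not say which pieces occur.

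One cannot expect all knots to occur. Every periodic orbit of a right-handed flow is fibered \cite{Ghy2}, and small chaotic perturbations of the Hopf flow are right-handed. Our goal is to show that all restrictions disappear once one looks inside knotted solid tori.

\subsection{Description of results}
All three-manifolds are connected and oriented.

\begin{Def}
A link $L\subset M$ has \emph{pattern} $\beta$, where $\beta$ is a braid, if an orientation preserving embedding of $D^2\times S^1$ into $M$ takes the closure of $\beta$ to $L$. The pattern is \emph{essential} if the boundary of the image $V$ is incompressible in $M\setminus L$. A flow is \emph{satellite-universal} if every braid, on any number of strands, is an essential pattern of a link of periodic orbits.
\end{Def}

The framing of $V$ is not prescribed, so a pattern matters only up to conjugacy and full twists. In $S^3$, a pattern is essential exactly when $V$ is knotted.

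\begin{thm}\label{A}
Let $\phi$ be a smooth nonsingular flow with a Birkhoff section on a closed three-manifold $M$. Suppose $\pi_1(M)$ is virtually nilpotent; for example, $M$ may be $S^3$, a lens space or $T^3$. Then $\phi$ is satellite-universal if and only if it has positive topological entropy.
\end{thm}

Some condition on $M$ is needed. A periodic orbit of the geodesic flow of a closed hyperbolic surface is primitive in $\pi_1(M)$, so it has no pattern with more than one strand. There is, however, no intermediate behavior on any manifold.

\begin{thm}\label{B}
Let $\phi$ be a smooth nonsingular flow with a Birkhoff section on any closed three-manifold. Then either $\phi$ is satellite-universal, or no essential pattern of a link of periodic orbits has a pseudo-Anosov component.
\end{thm}

In the second case every essential pattern of a single periodic orbit is an iterated cable.

Alves and Mazzucchelli \cite[Theorem D]{AM} proved that the geodesic flow of every closed orientable Riemannian surface has a Birkhoff section. We therefore obtain the following.

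\begin{cor}
The dichotomy of Theorem \ref{B} holds for the geodesic flow of every closed orientable Riemannian surface. The geodesic flow of a Riemannian sphere or torus is satellite-universal if and only if its entropy is positive.
\end{cor}

For instance, one contractible closed geodesic on a torus forces positive entropy \cite{DM}, and hence all patterns. By the existence theorem for Birkhoff sections in the preprint \cite{Reeb}, Theorems \ref{A} and \ref{B} also apply to all Reeb flows on the manifolds concerned. Our proofs do not use that preprint.

The next two results are purely topological. The first concerns the setting of \cite{BW2} and \cite{GK}.

\begin{thm}\label{C}
Let $B\subset S^3$ be a fibered link whose monodromy has a pseudo-Anosov component, for example any hyperbolic fibered link. Then the suspension flow of every homeomorphism representing the monodromy is satellite-universal, its orbits being regarded as links in $S^3$.
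\end{thm}

\begin{thm}\label{D}
Let $g$ be an orientation preserving homeomorphism of the disc, with a finite invariant set in the interior whose braid has a pseudo-Anosov component. Let $\beta$ be any braid on $N\geq2$ strands. Then $g$ has a finite invariant set $P_\beta$ with the following property. Relative to $P_\beta$, $g$ is isotopic to a map which cyclically permutes disjoint discs covering $P_\beta$, each containing $N$ of its points, and whose return braid on each disc is $\beta$ up to conjugacy and full twists.
\end{thm}

Thus every pseudo-Anosov braid forces all braids as renormalizations. By \cite{FH}, the conclusion holds for every orientation preserving smooth disc diffeomorphism of positive entropy. Gonchenko, Turaev and Shilnikov \cite{GTS} obtained arbitrary renormalized dynamics by perturbing homoclinic tangencies. Theorem \ref{D} is a topological counterpart which needs neither a perturbation nor a genericity assumption.

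\begin{rem}
In a satellite-universal flow on $S^3$, the complement of any closed pseudo-Anosov braid and its axis is a JSJ piece of a link of periodic orbits. Such a flow also has non-invertible periodic orbits. Indeed, take as pattern a $3$-braid closing to the non-invertible knot $8_{17}$. It is pseudo-Anosov, so an inversion of the orbit can be taken to preserve $V$. It then acts by $-1$ on $H_1(\partial V)$, and extends to an inversion of $8_{17}$.
\end{rem}

\begin{rem}
Theorem \ref{D} applies to Smale's horseshoe, whose template is the Lorenz template with a positive half twist in one ear. We make no claim for the Lorenz, modular or Hecke templates on their own, since our argument needs a global return map. In fact de Paiva and Purcell \cite{dPP} conjecture that the patterns of Lorenz satellites are themselves Lorenz knots. We also do not control the knot type of $V$.
\end{rem}

\subsection*{Organization of the paper}
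In \S2 we collect facts about braids and pseudo-Anosov pieces. In \S3 we construct all patterns near an end of a pseudo-Anosov piece which is filled with one prong or with none. The construction uses a chain of homoclinic orbits. The idea of producing a braid one generator at a time along a chain goes back to the ears of Ghrist's templates \cite{Ghr}. In \S4 we show that such an end exists under the hypotheses above.

\section{Braids and pseudo-Anosov pieces}

\subsection{Patterns}
Write $\sigma_i$ for the standard generators of the braid group and $\Delta$ for the half twist. A permutation $\pi$ has a positive permutation braid $T_+(\pi)$, in which any two strands cross at most once, and positively. Its mirror image is $T_-(\pi)$.

\begin{lem}\label{reduce}
Fix a sign $\kappa$. If every braid $T_\kappa(\pi)$ is a pattern of a link of periodic orbits, then the flow is satellite-universal.
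\end{lem}

\begin{proof}
Step 1: every braid $\beta$ is a pattern. Assume $\kappa=+$, the other case being its mirror image. We may assume $\beta$ has $N\geq2$ strands. After adding full twists, write $\beta=\sigma_{i_1}\cdots\sigma_{i_m}$ with $m\geq 2$.

The $m$-strand permutation braid $\sigma_1\cdots\sigma_{m-1}$ closes to a knot. Number its strands in the order in which this knot traverses them. Replace the $j$-th strand by $N$ parallel strands carrying the single crossing $\sigma_{i_j}$. The result is again a positive permutation braid. In a tube about the knot, its closure has pattern $\beta$.

Step 2: patterns can be made essential. In a solid torus $V$, let $V_1$ be a tube about the $(2,1)$-cable of the core. On $\partial V_1$ let $m$ be the meridian and $f$ the fiber of the cable space $V\setminus V_1$. They form a basis of homology. Let $V_2\subset V_1$ be a tube about the cable of slope $4m+3f$. A closed braid in $V_2$ is a closed braid in $V$. By Step 1 it suffices to show that $\partial V_2$ is incompressible outside $V_2$, for every embedding $V\subset M$.

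Suppose a cable space is glued along its outer torus to a manifold $W$. Its inner torus can become compressible only if the outer torus compresses in $W$ along a slope at distance at most one from the fiber. Indeed, filling along a slope at greater distance gives a Seifert space over the disc with two singular fibers.

For $V\setminus V_1$, distance zero makes $\partial V_1$ compress along $f$. Distance one gives a solid torus with a singular fiber of order two, whose meridian is $2m+nf$ with $n$ odd. All these slopes have distance at least two from $4m+3f$. Hence $\partial V_2$ is incompressible outside $V_2$.
\end{proof}

We will read braids using two elementary observations.

\smallskip
\noindent{\bf Ribbons.} Strands running along a fixed ribbon in $D^2\times I$, between reference segments in the two ends, form a braid $\Delta^e$. The exponent depends only on the ribbon.

\smallskip
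\noindent{\bf Quarter turns.} Take points in a rectangle with distinct first coordinates and distinct second coordinates. They can be lined up by either coordinate. Passing from the first lining up to the second, by a quarter turn of the direction of projection, contributes $T_\kappa(\pi)$, where $\pi$ compares the two orders. Indeed, two projections meet once if the orders disagree on that pair, and never otherwise. The sign $\kappa$ depends only on the sense of the turn.

\subsection{Birkhoff sections}\label{sections}
A \emph{Birkhoff section} is a compact immersed surface which meets every orbit segment of some fixed length. Its boundary covers a link $B$ of periodic orbits, possibly empty. Its interior is embedded in $M\setminus B$ and is transverse to the flow.

Blow up $B$ to get a smooth flow on a compact manifold. The class dual to the section grows at least linearly along interior orbits, and by continuity along boundary orbits. By the Schwartzman--Fried criterion \cite{Fr1}, this flow has a global cross section. Thus, up to a time change, the flow on $M\setminus B$ is the suspension of a map $g$ of the interior of a compact oriented connected surface, and $g$ extends to a smooth diffeomorphism of that surface. The flow has positive entropy exactly when $g$ does.

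\subsection{Pseudo-Anosov pieces}
Let $g$ be an orientation preserving homeomorphism of a surface $\Sigma$ of finite type, whose mapping torus is an open subset of $M$. Let $P$ be a finite invariant set such that $\Sigma\setminus P$ is noncompact and has negative Euler characteristic.

Each cycle of pseudo-Anosov components in the Thurston form of $g$ on $\Sigma\setminus P$ has a mapping torus $Y$. We regard $Y$ as the interior of a compact submanifold $Q\subset M$ bounded by tori, and call $Q$ a \emph{pseudo-Anosov piece}. We give $Y$ the pseudo-Anosov suspension flow. On each boundary torus, the unstable half-leaves trace $d\geq1$ parallel curves, the \emph{degeneracy locus}.

\begin{Def}
A slope on a boundary torus of $Q$ is \emph{thin} if its geometric intersection number with the degeneracy locus is at most one. A \emph{thin disc} is a disc in $M$ meeting $Q$ exactly in its boundary, which is a curve of thin slope.
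\end{Def}

We use the following known results.

\begin{enumerate}
\item[(F1)] Every link of nonsingular periodic orbits of $Y$ is isotopic, in the mapping torus of $g$, to a link of periodic orbits of the suspension of $g$. This is the theorem on unremovable collections of periodic orbits of Asimov and Franks \cite{AF} and Hall \cite{Ha}. See Boyland \cite{Boy} for reducible classes.

\item[(F2)] A smooth diffeomorphism of a compact surface has positive entropy if and only if it has a pseudo-Anosov component relative to some finite invariant set \cite{Bow,FH}.

\item[(F3)] Filling all boundary tori of $Q$ along slopes which are not thin gives a closed manifold $\widehat Q$ with a pseudo-Anosov flow, for which the cores are periodic orbits \cite{Fr2}. Its universal cover is $\O\times\R$, where the orbit space $\O$ is a plane. Stable half-leaves in $\O$ are properly embedded rays, and a stable leaf contains at most one periodic point \cite{GO,FM}. In particular $\pi_1(\widehat Q)$ is torsion free.

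\item[(F4)] The group $\pi_1(\widehat Q)$ is not virtually nilpotent. Indeed, a pseudo-Anosov flow on a manifold with virtually solvable fundamental group is the suspension of an Anosov map \cite{BF}.
\end{enumerate}

\section{Periodic orbits near a thin slope}

This section proves the following criterion.

\begin{thm}\label{criterion}
If a pseudo-Anosov piece has a thin disc in $M$, then the suspension flow of $g$ is satellite-universal in $M$.
\end{thm}

Let $\mu$ be the slope of the disc, and let $Y(\mu)$ be the Dehn filling of the corresponding end of $Y$. A neighborhood of the disc provides an embedding into $M$ of $Y(\mu)$ minus a small ball. The ball may be placed anywhere in the filling solid torus, and the embedding may be taken to be the inclusion on a given compact part of $Y$. By (F1) and Lemma \ref{reduce}, it is therefore enough to prove:
\begin{equation}\tag{$*$}
\parbox{0.8\textwidth}{for some sign $\kappa$, every $T_\kappa(\pi)$ is a pattern in $Y(\mu)$ of a link of nonsingular periodic orbits of $Y$.}
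\end{equation}
In \S3.1 and \S3.2 we describe the flow near the end. In \S3.3 and \S3.4 we prove $(*)$ for the two kinds of thin slope.

\subsection{Coordinates near the end}
Scale time so that unstable lengths grow like $e^t$. Let $\ell$ be the return time of a prong to itself. The stable and unstable half-leaves cut a neighborhood of the end into $2d$ \emph{sectors}. If $s,u\geq0$ are flat coordinates in a quadrant at the puncture, put $S=e^{-t}s$, $U=e^tu$ and $\theta=t$. These are coordinates on a sector, with $(S,U)\neq(0,0)$ and $\theta\in\R/\ell\Z$. The flow is
\begin{equation}\label{flow}
\dot S=-S,\qquad \dot U=U,\qquad\dot\theta=1.
\end{equation}
The weak stable leaves are given by $Ue^{-\theta}=\mathrm{const}$, and the weak unstable leaves by $Se^{\theta}=\mathrm{const}$. The $\theta$-circles are parallel to the degeneracy locus. Along a half-leaf, the coordinates of the adjacent sectors agree up to a translation of $\theta$.

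Multiply $S$ and $U$ by a constant so that the coordinates are defined near the \emph{box} $\N=\{S,U\leq1\}$. Orbits enter through the \emph{entry faces} $S=1$ and leave through the \emph{exit faces} $U=1$. Put
\[
x=SU,\qquad y=\frac{U^2-S^2}{1-x^2}.
\]
On the part $0<x<1$ of a sector of the box, $(x,\theta,y)$ are coordinates. An orbit keeps $x$ constant while $y$ increases from $-1$ to $1$.

When a face crosses a half-leaf, we continue $\theta$ across it and give $x$ opposite signs on the two sides. The passage from entry to exit is
\begin{equation}\label{passage}
(x,\theta)\longmapsto(x,\theta-\log|x|).
\end{equation}
The segments $\theta=\mathrm{const}$ are unstable on an entry face and stable on an exit face.

\subsection{Flow boxes along homoclinic orbits}
A \emph{homoclinic orbit} comes from the end along an unstable half-leaf and returns along a stable half-leaf. Its initial ray leaves $\N$ at an \emph{exit angle} $\theta=b$, and its final ray enters $\N$ at an \emph{entry angle} $\theta=a$.

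We may prescribe the two half-leaves, and prescribe $a$ and $b$ to lie in any two open intervals. This is because high iterates of any unstable segment of a pseudo-Anosov map cross any given stable segment.

\begin{lem}\label{boxes}
Fix finitely many homoclinic orbits, a number $0<\rho<1$ and a small $\eta>0$. After shrinking the box, without changing the entry and exit angles, there are disjoint flow boxes along these orbits with the following properties.
\begin{enumerate}
\item Each is a product of an interval and a rectangle ruled by stable and unstable segments. It meets $\N$ only in its two ends.
\item Its initial end lies in an exit face, and is an $\eta$-thin strip about the stable segment $\{\theta=b,\ |x|\leq\rho\}$.
\item Its final end lies in an entry face, and is an $\eta$-thin strip about the unstable segment $\{\theta=a,\ |x|\leq\rho\}$.
\end{enumerate}
Here $\eta$-thin means that the given segment belongs to one ruling of the rectangle, and every segment of that ruling is within Hausdorff distance $\eta$ of it.
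\end{lem}

\begin{proof}
The new box is $\{S,U\leq\epsilon\}$ with $\epsilon=e^{-n\ell}$, and the new coordinates are $S/\epsilon$ and $U/\epsilon$. Travel between the corresponding faces of the two boxes takes time $n\ell$, so the angles do not change.

The stable segment in (2) reaches the old exit face with length $O(\epsilon^2)$. So does the unstable segment in (3) when followed backwards to the old entry face. Holonomy along the homoclinic orbit preserves both foliations. For small $\epsilon$ the two segments therefore span a product rectangle of orbits. Follow these orbits from the new exit face to the new entry face. Properties (2) and (3) hold for small $\epsilon$.

Each resulting flow box has three parts. The middle part is arbitrarily close to the compact arc of the homoclinic orbit between its old exit and entry points. These arcs are disjoint and stay away from the end. They meet the local half-leaves in the old box only at their endpoints.

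The initial parts lie in $\{U\geq\epsilon>S\}$, close to the unstable half-leaves, and are separated from each other by the invariant $Ue^{-\theta}$. The final parts lie in $\{S\geq\epsilon>U\}$ and are separated by $Se^\theta$. This proves disjointness and (1).
\end{proof}

Suppose one flow box enters a sector at angle $a$ and one leaves it at angle $b$. Choose real lifts with $b-a>-\log\rho$, and let $\eta$ be small compared with this inequality. By \eqref{passage}, each unstable segment of the first rectangle is carried completely across the second, near $|x|=e^{a-b}$. Likewise, each stable segment of the second is carried backwards completely across the first. We call this a \emph{crossing}.

Every periodic sequence of crossings and flow boxes is followed by a periodic orbit. Indeed, the return map preserves the two rulings. It maps an unstable subinterval onto the whole unstable interval, and the stable interval into itself, so it has a fixed point.

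\subsection{One prong}
Suppose $\mu$ meets the degeneracy locus once. Then $d=1$, and there are two sectors $E_+$ and $E_-$. We will realize every braid as a pattern.

\medskip
\noindent Step 1: straightening the meridian. Make the coordinates $\theta_\pm$ agree on the stable half-leaf. On the unstable half-leaf, $\theta_+=\theta_-+c$. Choose the real lift of $c$ so that $\mu$ is represented by a loop on which $\theta_+$ is constant, and on which $\theta_-$ changes by $-c$ from the stable to the unstable half-leaf.

Take a smooth function $\chi$ of $\log(U/S)$, equal to $0$ near $-\infty$ and to $c$ near $+\infty$, with $|\chi'|<1/2$. On $E_-$ change coordinates to
\[
S'=Se^{-\chi},\qquad U'=Ue^{\chi-c},\qquad\theta'=\theta+\chi.
\]
This multiplies the right side of \eqref{flow} by $1+2\chi'>0$ and preserves the equations of both foliations. After a time change and a rescaling, everything above remains valid. The coordinates of the two sectors now agree on both half-leaves.

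Thus a neighborhood of the core in $Y(\mu)$ is $(\R^2/\pm1)\times\R/\ell\Z$. Give $x$ the sign $\pm$ on $E_\pm$. By complex squaring, $(x,U^2-S^2)$ are coordinates on $\R^2/\pm1$. So $(x,\theta,y)$ are coordinates on the whole part $|x|<1$ of the filled box, including the core.

\medskip
\noindent Step 2: the solid torus. Fix $k\geq1$, and read indices modulo $k$. Choose homoclinic orbits $h_i$ with exit angles $b_i$ and entry angles $a_{i+1}$, where
\[
0<a_1<b_1<a_2<b_2<\dots<a_k<b_k<\ell.
\]
Choose $\rho$ with $-\log\rho<b_i-a_i$ for all $i$, and then a sufficiently small $\eta$. Let $\Pi_i$ be the flow box along $h_i$ from Lemma \ref{boxes}. The sets
\[
Z_i=\{|x|\leq\rho+2\eta,\quad a_i-2\eta\leq\theta\leq b_i+2\eta,\quad |y|\leq1\}
\]
are disjoint balls, each fibered by the discs $y=\mathrm{const}$. The flow box $\Pi_i$ joins the top of $Z_i$ to the bottom of $Z_{i+1}$. Hence $V=\bigcup_i(Z_i\cup\Pi_i)$ is a solid torus.

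In $Z_i$ there are two crossings, one with $x>0$ and one with $x<0$. Any periodic sequence of signs, read along $Z_1,Z_2,\dots$, is the \emph{itinerary} of a periodic orbit in $V$. Such orbits form closed braids in $V$.

\medskip
\noindent Step 3: reading the braid. Consider a link of these orbits with $N$ strands, whose forward itineraries at each $Z_i$ are distinct. The strands then lie on distinct stable segments of each rectangle. At the bottom of $Z_i$, slide them along these segments onto $I_i=\{\theta=a_i\}$. They arrive at positions $x_1<\dots<x_N$.

Since $x$ is constant in $Z_i$, no crossings of strands appear there when we read them by $x$. They exit at the points $(x_j,a_i-\log|x_j|)$. Now slide them along the stable segments $\theta=\mathrm{const}$ to the unstable segment $x=0$. This is a quarter turn, from the order of $x$ to the order of $|x|$. Finally, that unstable segment flows to $I_{i+1}$ along a fixed ribbon. The braid from $I_i$ to $I_{i+1}$ is therefore
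\[
T_\kappa(\pi_i)\,\Delta^{e_i},
\]
where $\pi_i$ compares the orders of the $x_j$ and of the $|x_j|$. The sign $\kappa=\pm1$ is the same for all $i$, and $e_i$ does not depend on the link.

We need only three kinds of \emph{move}:
\begin{enumerate}
\item All $x_j$ are positive. The braid is $\Delta^{e_i}$.
\item All $x_j$ are negative. The braid is $\Delta^{e_i+\kappa}$.
\item Only $x_1$ is negative, and $|x_1|$ exceeds exactly $j$ of the other positions. The braid is $\tau_j\Delta^{e_i}$, where $\tau_j=\sigma_1^\kappa\cdots\sigma_j^\kappa$.
\end{enumerate}

\medskip
\noindent Step 4: prescribing the moves. Choose a move at each $Z_i$. This defines an abstract closed braid, and assigns a periodic itinerary to each of its strands. Assume that at each $Z_i$ these itineraries are distinct. For each component take a periodic orbit with its itinerary. We claim that these orbits form the chosen braid.

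It suffices to compare the orders of the strands on each $I_i$. The abstract and the actual braid obey the same two rules. Strands of different signs are ordered by sign. Strands of the same sign keep or reverse their order on passing to $I_{i+1}$, in a way depending only on $i$ and the sign. Follow two strands until their signs first differ, and apply these rules backwards. The two orders agree, which proves the claim.

\medskip
\noindent Step 5: all braids. Modulo full twists, $\tau_1$ and $\tau_{N-1}$ generate the braid group as a monoid. Indeed, $\tau_{N-1}^N=\Delta^{2\kappa}$, so the monoid contains the inverse of $\tau_{N-1}$. Conjugating $\tau_1$ gives every $\sigma_j^\kappa$, and every braid is a product of these up to full twists.

Given $\beta$, write it modulo full twists as a positive word in the $\tau_j$ ending with $\tau_{N-1}^N$. Let $r$ be the length of this word, and carry out Step 2 with $k=2r$. At $Z_{2t-1}$ use the move (3) given by the $t$-th letter. At $Z_{2t}$ use move (1) or (2), chosen so that the total exponent of $\Delta$ in these two steps is even.

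In the final block $\tau_{N-1}^N$, each strand is at some point the only negative one. So the itineraries are distinct, and Step 4 applies. The resulting link has pattern $\beta$. This proves $(*)$ in the case of one prong.

\subsection{No prong}
Suppose $\mu$ is the slope of the $\theta$-circles. Here we pass through two sectors which twist the strands in opposite senses, and make the twisting cancel.

\medskip
\noindent Step 1: the orbits. Let $E_+$ and $E_-$ be the sectors adjacent to one stable half-leaf. Choose distinct homoclinic orbits $h_+$ and $h_-$, both returning along that half-leaf, with $h_\pm$ leaving along the unstable half-leaf bounding $E_\pm$. Apply Lemma \ref{boxes} with $\rho=1/2$ and $\eta$ small compared with $\ell$.

Keep one quarter of each flow box. The quarter $\Pi_+$ runs from the exit face of $E_+$ to the entry face of $E_-$. The quarter $\Pi_-$ runs from the exit face of $E_-$ to the entry face of $E_+$. Write $a_\pm$ and $b_\pm$ for the entry and exit angles in $E_\pm$. For each large integer $n$, there is a crossing in $E_\pm$ on which $-\log|x|$ is within $2\eta$ of $b_\pm-a_\pm+n\ell$.

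Let $\pi$ be a permutation of $\{1,\dots,N\}$. Fix large integers $n_1>\dots>n_N$. Take periodic orbits whose $j$-th strand uses the crossing $n_j$ in $E_+$, then the crossing $n_j$ in $E_-$, and then continues as strand $\pi(j)$. In both sectors $|x|$ increases with $j$, and consecutive values have ratio at least $e^{\ell-4\eta}$.

\medskip
\noindent Step 2: the solid torus. Trim $\Pi_\pm$ away from the half-leaves, keeping the chosen orbits. Take $x_0>0$ smaller than every value of $|x|$ on their ends. In $E_\pm$, the set
\[
\{x_0\leq|x|\leq3/4,\quad |y|\leq1\}
\]
is an annulus times an interval. The circle $\{|x|=x_0,\ y=0\}$ bounds a disc in $Y(\mu)$: follow $y=0$ towards the end and add a meridian disc. Thicken this disc, within the open sector and the filling solid torus, to a $2$-handle attached along $|x|=x_0$.

Using disjoint meridian discs, we obtain disjoint balls $Z_\pm=D^2\times[-1,1]$. The second factor is $y$, and $(|x|,\theta)$ are polar coordinates outside a central disc. The union $V=Z_+\cup\Pi_+\cup Z_-\cup\Pi_-$ is a solid torus, in which our orbits form a closed braid.

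\medskip
\noindent Step 3: reading the braid. We frame $V$ by the following closed ribbon. In $Z_\pm$ it consists of outward radial segments, turning from angle $a_\pm$ to angle $b_\pm$. In $\Pi_\pm$ it makes a quarter turn from the stable to the unstable direction, both pointing away from $h_\pm$.

The ends of the flow boxes have angular width at most $2\eta$, and the radii of the strands are well separated. So at an initial end, reading the strands by radius is the same as reading them by the stable coordinate. At a final end it is the same as reading them by the unstable coordinate.

In $Z_+$, relative to the ribbon, the $j$-th point makes $n_j$ turns on its own circle. Call this pure braid $\omega$. The description in $Z_-$ is identical. But the coordinates of adjacent sectors differ by a reflection in their common half-leaf, so they induce opposite orientations. Hence the points turn in the opposite sense, and the braid in $Z_-$ is $\omega^{-1}$.

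In $\Pi_+$ the stable and unstable orders agree, so the quarter turn contributes nothing. In $\Pi_-$ they differ by $\pi$, so it contributes $T_\kappa(\pi)$, with $\kappa$ independent of $N$ and $\pi$. The pattern is
\[
\omega\,\omega^{-1}\,T_\kappa(\pi)=T_\kappa(\pi).
\]
This proves $(*)$, and completes the proof of Theorem \ref{criterion}. \qed

\section{Finding a thin disc}

\subsection{Pieces without thin discs}
A \emph{thick filling} of a pseudo-Anosov piece $Q$ is obtained by filling some of its boundary tori along slopes which are not thin. It can always be filled further to a closed manifold $\widehat Q$ as in (F3).

\begin{lem}\label{incomp}
A thick filling $Q'$ has incompressible boundary.
\end{lem}

\begin{proof}
If a boundary torus compresses along a slope $r$, then $Q'$ has a solid torus as a connected summand. Fill that torus along a slope which is not thin and has distance at least two from $r$. Fill the remaining tori along slopes which are not thin. The result has a nontrivial lens space summand, contradicting (F3).
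\end{proof}

\begin{lem}\label{inject}
If $Q$ has no thin disc in $M$, then $\pi_1(Q)\to\pi_1(M)$ factors through an injection $\pi_1(Q')\to\pi_1(M)$ for some thick filling $Q'$.
\end{lem}

\begin{proof}
Take a maximal family of disjoint compressing discs outside $Q$, with boundaries on distinct tori of $\partial Q$. Add their neighborhoods to $Q$. The result is a thick filling $Q'$ with some balls removed. Its boundary tori are incompressible inside by Lemma \ref{incomp}, and outside by maximality. Its other boundary components are spheres. The claim follows from van Kampen's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}, and of sufficiency in Theorem \ref{A}]
In both cases there is a pseudo-Anosov piece $Q$: by hypothesis in Theorem \ref{C}, and by \S\ref{sections} and (F2) in Theorem \ref{A}. Suppose it has no thin disc. By Lemma \ref{inject}, $\pi_1(Q')$ is a subgroup of $\pi_1(M)$, and so is virtually nilpotent. Then so is its quotient $\pi_1(\widehat Q)$, contradicting (F4). Hence Theorem \ref{criterion} applies.
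\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $M$ be the mapping torus of the open disc. A pseudo-Anosov component is a sphere with holes and punctures. By the Euler--Poincar\'e formula at least four of these have one prong, so one of them is not the outer hole. It bounds a disc in the fiber. This disc contains no other component of the same cycle, since all those components enclose equally many points of the invariant set. It is therefore a thin disc.

Theorem \ref{criterion} gives a link $L$ of periodic orbits with essential pattern $\beta$ in a solid torus $V$. Let $P_\beta$ be its intersection with a fiber. The incompressible torus $\partial V$ can be made transverse to the fibration of $M\setminus L$ \cite{Th}. It then meets the fibers in meridians of $V$, because the meridian is the only slope having intersection number zero with a fiber. So $V$ is the suspension of a cycle of discs. The resulting fibration of $V\setminus L$ has the same primitive cohomology class as the one defined by $\beta$. The two are isotopic \cite{Th}, so the return braid is $\beta$.
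\end{proof}

\subsection{The dichotomy}
For Theorem \ref{B} we need to know that a pseudo-Anosov flow on a closed manifold has no pseudo-Anosov pattern. We use the following algebraic form of this statement.

\begin{lem}\label{periodic}
Let $\Gamma$ be a finite union of periodic orbits of the pseudo-Anosov flow on $\widehat Q$. Let $F$ be a finitely generated subgroup of the kernel of $\pi_1(\widehat Q\setminus\Gamma)\to\pi_1(\widehat Q)$. If $t\in\pi_1(\widehat Q\setminus\Gamma)$ normalizes $F$, then every conjugacy class of $F$ is periodic under $t$.
\end{lem}

\begin{proof}
The lifts of $\Gamma$ form a closed discrete set $\Lambda$ in the plane $\O$, and the kernel is $\pi_1(\O\setminus\Lambda)$. Up to an inner automorphism, conjugation by $t$ is induced by the action of $t$ on $\O$.

Call $A\subset\Lambda$ \emph{faithful} if $F$ injects into $\pi_1(\O\setminus A)$. The set $\Lambda$ is faithful. Choose a compact disc $D$, with boundary disjoint from $\Lambda$, containing loops which generate $F$. If $A$ is faithful then so is $A\cap D$. Hence minimal faithful sets exist, are finite, and are finite in number. They are permuted by $t$.

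Some power $t^n$ therefore fixes a faithful set $A$ pointwise, preserves the orientation of $\O$, and preserves a stable half-leaf at each point of $A$. By (F3) these half-leaves are disjoint proper rays. Their complement is simply connected, so the free homotopy class of a loop in $\O\setminus A$ is determined by its cyclic sequence of signed intersections with them. Thus $t^n$ fixes every conjugacy class in $\pi_1(\O\setminus A)$.

Finally, a conjugacy class in a free group meets a finitely generated subgroup in only finitely many conjugacy classes of that subgroup. Indeed, a reduced loop has finitely many lifts to the finite core graph of the subgroup. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, and of necessity in Theorem \ref{A}]
Suppose a link $L$ of periodic orbits has an essential pattern with a pseudo-Anosov component. Put $W=M\setminus L$. The mapping torus of that component gives a subgroup
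\[
G=F\rtimes\langle t\rangle\subset\pi_1(W),
\]
where $F$ is free of finite rank and $t$ acts by a pseudo-Anosov map. The subgroup $F$ is carried by a meridian disc of the solid torus, so its image in $\pi_1(M)$ is trivial.

The group $G$ is the fundamental group of a hyperbolic three-manifold of finite volume. We use two standard consequences. It has no nontrivial splitting over an abelian subgroup, and it does not embed in the fundamental group of a connected sum of graph manifolds.

\medskip
Step 1: there are pseudo-Anosov pieces. Let $B$ be the boundary of the Birkhoff section. Let $Q_1,\dots,Q_r$ be the pseudo-Anosov pieces of $M\setminus(B\cup L)$, separated from each other by collars. Their complement in $W$ is a Dehn filling of a union of graph manifolds. So each of its components is a connected sum of graph manifolds. It follows that $r\geq1$, and by (F2) the entropy is positive. This completes the proof of Theorem \ref{A}.

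By Theorem \ref{criterion}, it remains to show that some $Q_j$ has a thin disc in $M$. Suppose none does.

\medskip
Step 2: locating $G$. Start with the system of tori $\bigcup_j\partial Q_j$ in $W$. As long as a torus of the system has a compressing disc in $W$ whose interior misses the system, compress it to a sphere.

At every stage the region containing $Q_j$ is a thick filling of $Q_j$ with balls removed. Indeed, by Lemma \ref{incomp} the next disc lies outside all these regions, and by assumption it is not thin. The other regions are obtained from the original complement by cutting along discs, so their fundamental groups do not contain a copy of $G$.

The process ends with a system of spheres and incompressible tori. This expresses $\pi_1(W)$ as a graph of groups with abelian edge groups. Hence $G$ is conjugate into a vertex group, which must be $\pi_1(Q'')$ for a thick filling $Q''$ of some $Q_j$.

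\medskip
Step 3: the contradiction. Extend the discs defining $Q''$ to a maximal family in $M$, as in Lemma \ref{inject}. This gives a further thick filling $Q'$ whose fundamental group injects into $\pi_1(M)$. So $F$ has trivial image in $\pi_1(Q')$, and hence in $\pi_1(\widehat Q)$ for any closed thick filling $\widehat Q$ of $Q'$.

The manifold $Q''$ is the exterior of a finite union of periodic orbits in $\widehat Q$. By Lemma \ref{periodic}, every conjugacy class of $F$ is periodic under $t$. This is impossible for a pseudo-Anosov map. Some $Q_j$ therefore has a thin disc, and the flow is satellite-universal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. Alves and M. Mazzucchelli, \emph{From curve shortening to flat link stability and Birkhoff sections of geodesic flows}, arXiv:2408.11938.

\bibitem{AF} D. Asimov and J. Franks, \emph{Unremovable closed orbits}, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983.

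\bibitem{BF} T. Barbot and S. Fenley, \emph{Pseudo-Anosov flows in toroidal manifolds}, Geom. Topol. 17 (2013).

\bibitem{BW1} J. Birman and R. Williams, \emph{Knotted periodic orbits in dynamical systems I: Lorenz's equations}, Topology 22 (1983).

\bibitem{BW2} J. Birman and R. Williams, \emph{Knotted periodic orbits in dynamical systems II: knot holders for fibered knots}, Contemp. Math. 20 (1983).

\bibitem{Bow} R. Bowen, \emph{Entropy and the fundamental group}, Lecture Notes in Math. 668, Springer, 1978.

\bibitem{Boy} P. Boyland, \emph{Isotopy stability of dynamics on surfaces}, Contemp. Math. 246 (1999).

\bibitem{dPP} T. de Paiva and J. Purcell, \emph{Satellites and Lorenz knots}, arXiv:2103.09500.

\bibitem{DM} J. Denvir and R. MacKay, \emph{Consequences of contractible geodesics on surfaces}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem{FM} S. Fenley and L. Mosher, \emph{Quasigeodesic flows in hyperbolic 3-manifolds}, Topology 40 (2001).

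\bibitem{FH} J. Franks and M. Handel, \emph{Entropy and exponential growth of $\pi_1$ in dimension two}, Proc. Amer. Math. Soc. 102 (1988).

\bibitem{FW} J. Franks and R. Williams, \emph{Entropy and knots}, Trans. Amer. Math. Soc. 291 (1985).

\bibitem{Fr1} D. Fried, \emph{The geometry of cross sections to flows}, Topology 21 (1982).

\bibitem{Fr2} D. Fried, \emph{Transitive Anosov flows and pseudo-Anosov maps}, Topology 22 (1983).

\bibitem{GO} D. Gabai and U. Oertel, \emph{Essential laminations in 3-manifolds}, Ann. of Math. 130 (1989).

\bibitem{Ghr} R. Ghrist, \emph{Branched two-manifolds supporting all links}, Topology 36 (1997).

\bibitem{GK} R. Ghrist and E. Kin, \emph{Flowlines transverse to fibred knots and links}, arXiv:math/0301250.

\bibitem{Ghy1} \'E. Ghys, \emph{Knots and dynamics}, International Congress of Mathematicians, Vol. I, Eur. Math. Soc., 2007.

\bibitem{Ghy2} \'E. Ghys, \emph{Right-handed vector fields}, Jpn. J. Math. 4 (2009).

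\bibitem{GTS} S. Gonchenko, D. Turaev and L. Shilnikov, \emph{Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps}, Nonlinearity 20 (2007).

\bibitem{Ha} T. Hall, \emph{Unremovable periodic orbits of homeomorphisms}, Math. Proc. Cambridge Philos. Soc. 110 (1991).

\bibitem{Kin} E. Kin, \emph{A suspension of an orientation preserving diffeomorphism of $D^2$ with a hyperbolic fixed point and universal template}, J. Knot Theory Ramifications 9 (2000).

\bibitem{Pi} T. Pinsky, \emph{Templates for geodesic flows}, arXiv:1103.4499.

\bibitem{Th} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339.

\bibitem{Reeb} \emph{Every Reeb flow on a closed three-manifold has a Birkhoff section}, preprint (2026), arXiv:2612.27157.

\end{thebibliography}
\end{document}
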